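\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\au}{\underline{a}}
\newcommand{\mgra}{\M(G,r,\au)}
\newcommand{\tg}{\mathcal{T}_G}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\title[Non-$p$-ordinary abelian covers via Picard--Fuchs equations]{Non-$p$-ordinary abelian covers of $\Po$\\ via Picard--Fuchs equations}
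\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Mantovan and Singhal proved that a family of $G$-covers of $\Po$ with $r$ branch points, where $G$ is abelian of odd order, contains a smooth curve that is not $p$-ordinary, provided that its signature satisfies a certain condition and $p>(3\binom r2+r-2)|G|$. We give a short proof of this theorem, valid for every abelian group $G$ and every $p>|G|$. A partial Hasse--Witt invariant of the family satisfies the classical differential equations of a Lauricella integral, and no function without zeros on the configuration space can satisfy them. For $r=4$, the same equations yield at least $\lfloor p/|G|\rfloor$ non-$p$-ordinary points.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic Schottky problem asks which Newton polygons and Ekedahl--Oort types are attained by smooth curves in characteristic $p$. This note concerns one aspect of it: whether these invariants must jump somewhere in a family of smooth abelian covers of $\Po$.

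Fix an abelian monodromy datum $(G,r,\au)$, that is, a finite abelian group $G$ with non-zero generators $a(1),\dots,a(r)$ of sum zero. The Hurwitz space $\mgra$ classifies smooth $G$-covers $X\to\Po$ with $r$ labelled branch points and local monodromy $a(i)$ at the $i$-th one. For $\chi$ in the character group $\tg$, put
\[
f(\chi)=\dim H^0(X,\Omega^1)_\chi,\qquad g(\chi)=f(\chi)+f(\chi^{-1}).
\]
The function $f$ is the signature type of the datum. Taking Jacobians maps $\mgra$ to a moduli space $\Sh(\D)$ of PEL type. For $p\nmid|G|$, Moonen \cite{Moonen} showed that the open Newton stratum of $\Sh(\D)_{\fpb}$ is also its open Ekedahl--Oort stratum. A cover is called \emph{$\D$-ordinary} (or $p$-ordinary, or $\mu$-ordinary) when its Jacobian lies in this stratum.

The generic cover is $\D$-ordinary. Lin, Mantovan and Singhal \cite{LMS1} proved this for $r\le5$ and large $p$, and a recent preprint of Blache \cite{Blache} treats the general case. In \cite{LMS2}, Lin, Mantovan and Singhal established the existence of smooth covers that are not $\D$-ordinary. We reprove their main theorem in the following stronger form.

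\begin{theorem}\label{thm:main}
Let $(G,r,\au)$ be an abelian monodromy datum.

Assume (A1): some $\tau\in\tg$ has $f(\tau)=1$ and $g(\tau)\ge2$. Let $m$ be the order of $\tau$.

Then, for every prime $p>m$ not dividing $|G|$, the space $\mgra_{\fpb}$ has a non-$\D$-ordinary point.
\end{theorem}

As $m\le|G|$, the conclusion holds for all $p>|G|$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1]{LMS2}, where $|G|$ is odd and $p>(3\binom r2+r-2)|G|$, or $p>3|G|$ if $r=4$.

For $r=4$, the points of $\mgra(\fpb)$ are indexed by the cross-ratio $t\in\fpb\setminus\{0,1\}$ of the branch points. As in \cite{LMS2}, counting points means counting values of $t$.

\begin{theorem}\label{thm:four}
Keep the hypotheses of Theorem \ref{thm:main}, and suppose $r=4$. Then $\M(G,4,\au)(\fpb)$ has at least $\lfloor p/m\rfloor$ non-$\D$-ordinary points.
\end{theorem}

This contains \cite[Theorem 2]{LMS2}, which gives $\lfloor p/|G|\rfloor-1$ points under the further hypothesis $f(\tau^p)=1$. For generically ordinary families of cyclic covers with $r=4$, Cavalieri and Pries \cite{CP} have an exact mass formula.

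We keep the outline of \cite{LMS2}: pass to a cyclic quotient, compose maps along the Frobenius orbit of $\tau$ to obtain a partial Hasse--Witt invariant $h$, and show that $h$ vanishes somewhere off the boundary. Nearly all the work in \cite{LMS2}, the only earlier proof known to us, lies in the last step. There the invariant is expanded in the entries of extended Hasse--Witt matrices and its degree is compared with its boundary multiplicities, by one argument for $r=4$ and another for general $r$. We do not compute $h$, and we need not know that it is non-zero. We define it as the value of a horizontal linear form on the class of $dz/y$, so that it inherits the Picard--Fuchs equations of that class, whatever the Frobenius orbit is. If $h$ had no zero, it would be a constant times $\prod(x_i-x_j)^{e_{ij}}$, and substituting this product into the equations gives a contradiction. The external inputs are the basic properties of de Rham cohomology and Moonen's description of the $\D$-ordinary type. No result of \cite{LMS1,LMS2} is used.

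Studying a Hasse invariant through a Picard--Fuchs equation is an idea of Igusa \cite{Igusa}, developed by Manin \cite{Manin} and Katz \cite{Katz}. It appears for cyclic covers with four branch points in work of Bouw \cite{Bouw}, and for curves in Hilbert modular varieties in work of Bogo and Li \cite{BL}. Polynomial solutions modulo $p$ of the closely related KZ equations, and their link with Hasse--Witt matrices, are studied in \cite{SchV,SlV}. Our $h$ is a rank one version of the invariants of Goldring and Nicole \cite{GN}, and our linear form is a counterpart of the horizontal splitting of the Hodge filtration over the $\mu$-ordinary locus \cite{EM}. What we add is the use of the differential equations to force a zero.

Section \ref{sec:pre} reduces to cyclic covers and defines $h$. Section \ref{sec:de} derives its differential equations. Theorems \ref{thm:main} and \ref{thm:four} are proved in Sections \ref{sec:main} and \ref{sec:four}. The example in Section \ref{sec:ex} shows that the bound in Theorem \ref{thm:four} is attained, and that Theorem \ref{thm:main} can fail for $p=m-1$.

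\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Until Section \ref{sec:ex}, we fix $(G,r,\au)$, $\tau$, $m$ and $p$ as in Theorem \ref{thm:main}. Since $f(\tau)\neq0$, we have $m\ge2$, so $p$ is odd. Put $k=\fpb$ and regard characters of $G$ as taking values in $k^\times$. Because $p\nmid|G|$, the signature type is the same in characteristics $0$ and $p$. We write $p\chi$ for $\chi^p$, and $\OO=\{\tau,p\tau,\dots,p^{l-1}\tau\}$ for the Frobenius orbit of $\tau$, where $l=|\OO|$. All characters in $\OO$ have the same kernel.

\subsection{De Rham cohomology and the $\D$-ordinary type}
Let $R$ be a smooth $k$-algebra. For an $R$-module $N$ and a power $q>1$ of $p$, let $N^{(q)}$ be the base change of $N$ along the $q$-th power map of $R$, and put $v^{(q)}=v\otimes1$ for $v\in N$. We give $N^{(q)}$ its canonical connection, for which every $v^{(q)}$ is horizontal. If $T$ is any $R$-linear map, then $T^{(q)}$ is horizontal.

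Let $C$ be a smooth projective curve over $R$ with an action of $G$. The modules $H=\HdR(C/R)$, $\omega=H^0(C,\Omega^1_{C/R})\subset H$ and $H/\omega$ are locally free and commute with base change, and $H$ carries the Gauss--Manin connection $\nabla$ \cite{KO}. The Frobenius and Verschiebung isogenies of the Jacobian induce $R$-linear maps
\begin{equation}\label{eq:FV}
F:(H_\chi)^{(p)}\to H_{p\chi},\qquad V:H_{p\chi}\to (H_\chi)^{(p)},\qquad\text{with}\quad \ker F=\im V=(\omega_\chi)^{(p)},
\end{equation}
both over $R$ and on each fibre \cite{Oda,Katz}. These maps are horizontal, because $\nabla$ is functorial and compatible with base change.

For a $G$-cover $X$ over $k$, the space $\HdR(X)$ is the Dieudonn\'e module of the $p$-kernel of the Jacobian \cite{Oda}. The Ekedahl--Oort type of the open stratum is that of Moonen's standard ordinary object \cite[Introduction, \S1.2.3 and Theorem 1.3.7]{Moonen}. Explicitly, if $X$ is $\D$-ordinary, then the spaces $\HdR(X)_\chi$ have bases $v_{\chi,1},\dots,v_{\chi,g(\chi)}$ such that
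\[
F(v_{\chi,j}^{(p)})=v_{p\chi,j}\ \text{ for } j\le g(\chi)-f(\chi),\qquad
V(v_{p\chi,j})=v_{\chi,j}^{(p)}\ \text{ for } j>g(\chi)-f(\chi).
\]
We need only the last vectors $v_\chi=v_{\chi,g(\chi)}$, for $\chi\in\OO$. They satisfy
\begin{equation}\label{eq:ord}
F(v_\chi^{(p)})=v_{p\chi}\ \text{ if } f(\chi)=0,\qquad V(v_{p\chi})=v_\chi^{(p)}\ \text{ if } f(\chi)>0.
\end{equation}

\subsection{Reduction to a cyclic family}
Number the branch points so that $\tau(a(i))\ne1$ exactly for $i\le n$. Any distinct $x_1,\dots,x_r\in k$ are the branch points of a $G$-cover $X$ with the given datum, unique up to isomorphism. By Kummer theory, $X/\ker\tau$ is the smooth projective model of
\begin{equation}\label{eq:curve}
y^m=\prod_{i=1}^n(z-x_i)^{b_i},\qquad 0<b_i<m,
\end{equation}
where $y$ is chosen so that $G$ acts on $1/y$ through $\tau$. The exponent $b_i$ depends only on $\tau(a(i))$, and $m$ divides $\sum b_i$ because $\infty$ is not a branch point. Put $\mu_i=b_i/m$.

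The regular differentials of character $\tau$ are the forms $Q(z)\,dz/y$, with $Q$ a polynomial of degree at most $\sum\mu_i-2$. Hence $f(\tau)=\sum\mu_i-1$, and likewise $f(\tau^{-1})=\sum(1-\mu_i)-1$. So $g(\tau)=n-2$, and in the same way $g(\chi)=n-2$ for all $\chi\in\OO$. Assumption (A1) now reads
\begin{equation}\label{eq:A1}
\mu_1+\dots+\mu_n=2,\qquad n\ge4.
\end{equation}
We also view the $\mu_i$ as elements of $k$. From $0<b_i<m<p$ we get
\begin{equation}\label{eq:mu}
\mu_i\ne0,1\quad\text{in }k.
\end{equation}

\begin{notation}
From now on $R=k[x_1,\dots,x_n,\ \prod_{i<j}(x_i-x_j)^{-1}]$ and $U=\Spec R$. We write $\partial_i=\partial/\partial x_i$ and $\nabla_i=\nabla(\partial_i)$. Let $C$ be the normalization of $\Po_U$ in the extension \eqref{eq:curve}, and let $B\subset C$ be the reduced preimage of the sections $z=x_i$. These sections are disjoint and the cover is tame, so $C$ is a smooth projective curve over $U$ and $B$ is \'etale over $U$. We use $H$ and $\omega$ for this curve, and put $\eta=dz/y$. By \eqref{eq:A1}, $\omega_\tau=R\eta$.
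\end{notation}

\subsection{The partial Hasse--Witt invariant}
Let $\chi\in\OO$. If $f(\chi)=0$, the map $F$ in \eqref{eq:FV} is injective on every fibre. Its source and target both have rank $n-2$, so it is an isomorphism. We may therefore define a horizontal map
\[
T_\chi:H_{p\chi}\to (H_\chi)^{(p)},\qquad
T_\chi=\begin{cases}F^{-1}&\text{if }f(\chi)=0,\\ V&\text{if }f(\chi)>0.\end{cases}
\]
Put $q=p^l$. Going once around the orbit gives a horizontal map
\[
\Theta=T_\tau^{(p^{l-1})}\circ\dots\circ T_{p^{l-2}\tau}^{(p)}\circ T_{p^{l-1}\tau}:\ H_\tau\longrightarrow (H_\tau)^{(q)}.
\]
Since $T_\tau=V$, the image of $\Theta$ lies in $(\omega_\tau)^{(q)}=R\,\eta^{(q)}$.

\begin{definition}
Let $\lambda:H_\tau\to R$ be the linear form given by $\Theta(\xi)=\lambda(\xi)\,\eta^{(q)}$. The \emph{partial Hasse--Witt invariant} attached to $\tau$ is $h=\lambda(\eta)\in R$.
\end{definition}

Both $\Theta$ and $\eta^{(q)}$ are horizontal, so
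\begin{equation}\label{eq:hor}
\lambda(\nabla_i\xi)=\partial_i\lambda(\xi)\qquad\text{for all }\xi\in H_\tau.
\end{equation}

\begin{lemma}\label{lem:ord}
If the $G$-cover $X$ branched at $x_1,\dots,x_r\in k$ is $\D$-ordinary, then $h$ does not vanish at $x=(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
As $p\nmid|G|$, pullback along $X\to X/\ker\tau=C_x$ identifies $\HdR(C_x)_\chi$ with $\HdR(X)_\chi$ for $\chi\in\OO$, compatibly with $F$ and $V$. In the fibre at $x$, Equation \eqref{eq:ord} says that $T_\chi(v_{p\chi})=v_\chi^{(p)}$ for every $\chi\in\OO$. Hence $\Theta(v_\tau)=v_\tau^{(q)}\ne0$. Moreover $v_\tau^{(p)}=V(v_{p\tau})$, so $v_\tau$ is a multiple of $\eta$ by \eqref{eq:FV}. Thus $\Theta(\eta)\neq0$ at $x$.
\end{proof}

\section{The differential equations of the Hasse--Witt invariant}\label{sec:de}

Over $\mathbb C$, the following are classical equations for the Lauricella integrals $\int\prod(z-x_i)^{-\mu_i}dz$. The first is the Euler--Poisson--Darboux equation, and the second expresses covariance under M\"obius transformations.

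\begin{proposition}\label{prop:de}
The invariant $h$ satisfies
\begin{gather}
(x_i-x_j)\,\partial_i\partial_jh=\mu_j\,\partial_ih-\mu_i\,\partial_jh\qquad(i\ne j),\label{eq:EPD}\\
\sum_{i=1}^n\big(x_i^2\,\partial_ih+\mu_ix_ih\big)=0.\label{eq:mob}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:hor}, it is enough to prove the same relations for $\eta\in H$, with $\nabla_i$ in place of $\partial_i$. The usual computation uses forms with poles, so we first check that it is legitimate in characteristic $p$. Consider the complex
\[
K^\bullet=\Omega^\bullet_{C/U}(\log B)(mB)=\big[\OO_C(mB)\xrightarrow{\ d\ }\Omega^1_{C/U}((m+1)B)\big].
\]
If a function has a pole of order $\nu$ along a component of $B$, with $1\le\nu\le m<p$, then its differential has a pole of order exactly $\nu+1$. So the differential of $K^\bullet/\Omega^\bullet_{C/U}$ is injective, and hence $H\to\mathbb H^1(C,K^\bullet)$ is injective. By \cite{KO}, $\nabla$ is the connecting map of
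\[
0\to\Omega^1_U\otimes\Omega^{\bullet-1}_{C/U}\to\Omega^\bullet_{C/k}/(dx_i\wedge dx_j)_{i,j}\to\Omega^\bullet_{C/U}\to0.
\]
The corresponding sequence for $K^\bullet$ extends $\nabla$ to $\mathbb H^1(C,K^\bullet)$, and we may verify the relations there. Concretely, suppose that a global section $\xi$ of $K^1$ lifts to a global section $\tilde\xi$ of $\Omega^1_{C/k}(\log B)(mB)$, and that $d\tilde\xi\equiv\sum_jdx_j\wedge\xi_j$ modulo the forms $dx_i\wedge dx_j$. Then $\nabla_j[\xi]=[\xi_j]$.

The function $1/y$ has poles of order less than $m$ along $B$, and vanishes to order $2$ above $z=\infty$. Hence $z^2/y$ is a global section of $K^0$, and the forms $\eta$ and $\theta_i=\eta/(z-x_i)$ have the global lifts $y^{-1}dz$ and $y^{-1}d\log(z-x_i)$. Differentiating these lifts by means of
\[
d(y^{-1})=-y^{-1}\sum_j\mu_j\frac{dz-dx_j}{z-x_j},
\]
we find, for $j\ne i$,
\[
\nabla_i[\eta]=\mu_i[\theta_i],\qquad
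\nabla_j[\theta_i]=\mu_j\Big[\frac{\eta}{(z-x_i)(z-x_j)}\Big]=\mu_j\,\frac{[\theta_i]-[\theta_j]}{x_i-x_j}.
\]
These two formulas give \eqref{eq:EPD}. Next, $z^2\theta_i=(z+x_i)\eta+x_i^2\theta_i$ and $\sum\mu_i=2$, so in $K^\bullet$ we have
\[
d(z^2/y)=2z\,\eta-\sum_i\mu_iz^2\theta_i=-\sum_i\big(x_i^2\mu_i\theta_i+\mu_ix_i\eta\big).
\]
The class of this form is zero, which gives \eqref{eq:mob}.
\end{proof}

The degree of a rational function in $x_i$ means the degree of its numerator minus that of its denominator.

\begin{corollary}[Degree]\label{cor:deg}
If $h\ne0$, then $\deg_{x_i}h=-\mu_i$ in $k$, for every $i$.
\end{corollary}

\begin{proof}
Expand $h$ in decreasing powers of $x_i$, with leading term $cx_i^d$. The coefficient of $x_i^{d+1}$ in \eqref{eq:mob} is $(d+\mu_i)c$.
\end{proof}

\section{Non-$\D$-ordinary covers with any number of branch points}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
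Suppose that every cover in $\mgra(k)$ is $\D$-ordinary. Each point of $U(k)$ extends to an $r$-tuple of distinct branch points, so $h$ has no zero on $U$ by Lemma \ref{lem:ord}. It is therefore a unit of $R$:
\[
h=c\prod_{i<j}(x_i-x_j)^{e_{ij}},\qquad c\in k^\times,\quad e_{ij}\in\Z.
\]
Put $e_{ji}=e_{ij}$, and read the exponents in $k$. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs $\{i,j\}$ with $e_{ij}\ne0$ in $k$. Corollary \ref{cor:deg} gives
\begin{equation}\label{eq:row}
\sum_{j\ne i}e_{ij}=-\mu_i\qquad\text{for every }i.
\end{equation}
By \eqref{eq:mu}, it follows that $\Gamma$ has no isolated vertex.

Set $L_i=\partial_ih/h=\sum_{j\ne i}e_{ij}/(x_i-x_j)$. After division by $h$, Equation \eqref{eq:EPD} becomes
\[
(x_i-x_j)L_iL_j+\frac{e_{ij}}{x_i-x_j}=\mu_jL_i-\mu_iL_j.
\]
Let $i,i',j,j'$ be distinct. Multiply by $(x_i-x_{i'})(x_j-x_{j'})$, and then put $x_{i'}=x_i$ and $x_{j'}=x_j$. What remains is $(x_i-x_j)\,e_{ii'}e_{jj'}=0$. So any two edges of $\Gamma$ meet, which means that the edges form a triangle or all pass through one vertex.

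A triangle would leave an isolated vertex, since $n\ge4$. So all edges pass through one vertex, say $1$. For $i\ge2$, Equation \eqref{eq:row} then reads $e_{1i}=-\mu_i$. For $i=1$, together with \eqref{eq:A1}, it gives
\[
-\mu_1=-(\mu_2+\dots+\mu_n)=\mu_1-2.
\]
As $p$ is odd, $\mu_1=1$ in $k$. This contradicts \eqref{eq:mu}.
\end{proof}

\section{Counting non-$\D$-ordinary covers with four branch points}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Here $n=r=4$. Let $\Sigma\subset k\setminus\{0,1\}$ be the set of cross-ratios of the non-$\D$-ordinary covers; we may assume that it is finite. The points of $U$ with cross-ratio $t$ are the zeros of
\[
P_t=(x_1-x_3)(x_2-x_4)-t\,(x_1-x_4)(x_2-x_3).
\]
For $t\neq0,1$ this quadratic form has rank $3$, so it is irreducible. By Lemma \ref{lem:ord},
\[
h=c\prod_{i<j}(x_i-x_j)^{e_{ij}}\prod_{t\in\Sigma}P_t^{e_t},\qquad c\in k^\times,\quad e_{ij},e_t\in\Z.
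\]
We compare the terms of lowest order in \eqref{eq:EPD} along each factor. Along $x_1-x_j$, the equation for the pair $(1,j)$ gives $-e_{1j}(e_{1j}-1)=(\mu_1+\mu_j)e_{1j}$ in $k$. Along $P_t$, the equation for the pair $(1,2)$ gives $e_t(e_t-1)=0$ in $k$, because the non-zero linear forms $x_1-x_2$, $\partial_1P_t$ and $\partial_2P_t$ are prime to $P_t$. Hence, in $k$,
\[
e_{1j}\in\{0,\ 1-\mu_1-\mu_j\},\qquad e_t\in\{0,1\}.
\]
Let $S$ be the set of $j\in\{2,3,4\}$ with $e_{1j}\ne0$ in $k$, and let $N$ be the number of $t\in\Sigma$ with $e_t=1$ in $k$. Each $P_t$ has degree $1$ in $x_1$, so Corollary \ref{cor:deg} gives
\[
N+\delta\equiv0\pmod p,\qquad\text{where}\quad\delta=\mu_1+\sum_{j\in S}(1-\mu_1-\mu_j)\in\tfrac1m\Z.
\]
By \eqref{eq:A1}, the rational number $\delta$ equals $\mu_1$, $1-\mu_j$, $\mu_j$ or $1-\mu_1$, according as $S$ is $\emptyset$, $\{j\}$, $\{2,3,4\}\setminus\{j\}$ or $\{2,3,4\}$. In each case $0<\delta<1$. Thus $m(N+\delta)$ is a positive integer divisible by $p$, and
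\[
|\Sigma|\ge N\ge\frac pm-\delta>\frac pm-1.\qedhere
\]
\end{proof}

\section{An example: the family $\M(\Z/3\Z,4,(1,1,2,2))$}\label{sec:ex}

This family consists of the genus $2$ curves $y^3=z(z-1)^2(z-t)^2$, with $t\ne0,1$. Both non-trivial characters have $f=1$. So (A1) holds with $m=3$, and $\D$-ordinary means ordinary. Put $w=z(z-1)(z-t)/y$, so that $dz/y$ and $dz/w$ form a basis of the regular differentials.

Let $p=3s+2$ be prime. The Cartier operator sends each of the two basis forms to a multiple of the other. Since
\[
\frac{dz}{y}=w^{-p}\,z^{2s+1}(z-1)^s(z-t)^s\,dz,
\]
it kills $dz/y$ exactly when the coefficient of $z^s$ in $(z-1)^s(z-t)^s$ vanishes, that is, when
\[
\sum_{i=0}^s\binom si^2t^i=0.
\]
The involution $z\mapsto(z-t)/(z-1)$ lifts to an automorphism of the curve that exchanges the two basis forms up to scalars. So the same condition holds for $dz/w$, and there are at most $s=\lfloor p/3\rfloor$ non-ordinary points. For $p>2$, the bound of Theorem \ref{thm:four} is therefore attained. For $p=2$ every curve in the family is ordinary, so the hypothesis $p>m$ in Theorem \ref{thm:main} cannot be dropped.

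\begin{thebibliography}{99}

\bibitem{Blache} R. Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, arXiv:2607.21033.

\bibitem{BL} G. Bogo and Y. Li, \emph{Partial Hasse invariants for genus zero curves in Hilbert modular varieties}, arXiv:2601.16929.

\bibitem{Bouw} I. Bouw, \emph{Reduction of the Hurwitz space of metacyclic covers}, Duke Math. J. \textbf{121} (2004), 75--111.

\bibitem{CP} R. Cavalieri and R. Pries, \emph{Mass formula for non-ordinary curves in one dimensional families}, arXiv:2308.14891.

\bibitem{EM} E. Eischen and E. Mantovan, \emph{$p$-adic families of automorphic forms in the $\mu$-ordinary setting}, arXiv:1710.01864.

\bibitem{GN} W. Goldring and M.-H. Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, arXiv:1305.6956.

\bibitem{Igusa} J. Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

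\bibitem{Katz} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem{KO} N. Katz and T. Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

\bibitem{LMS1} Y. Lin, E. Mantovan and D. Singhal, \emph{Abelian covers of $\Po$ of $p$-ordinary Ekedahl--Oort type}, arXiv:2303.13350.

\bibitem{LMS2} Y. Lin, E. Mantovan and D. Singhal, \emph{Non-$p$-ordinary smooth abelian covers of $\Po$}, arXiv:2406.09632.

\bibitem{Manin} Yu. Manin, \emph{The Hasse--Witt matrix of an algebraic curve}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 153--172.

\bibitem{Moonen} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 223--269.

\bibitem{Oda} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

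\bibitem{SchV} V. Schechtman and A. Varchenko, \emph{Solutions of KZ differential equations modulo $p$}, arXiv:1707.02615.

\bibitem{SlV} A. Slinkin and A. Varchenko, \emph{Hypergeometric integrals modulo $p$ and Hasse--Witt matrices}, arXiv:2001.06869.

\end{thebibliography}

\end{document}
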